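\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\D{{\mathcal D}}
\def\qed{\hfill$\square$}

\begin{document}
\title[Dunkl matching algebras]{Saturation of Dunkl matching algebras
and connectivity of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a matching of a graph one attaches the product of the differences
$x_s-x_t$ over its edges. The saturation problem of Grinberg, Kirillov and
Shapiro asks when the matchings with $k$ edges of a graph on $n$ vertices span
the Specht module of shape $(n-k,k)$. We show that, for each $k$ and with
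finitely many exceptions, this happens exactly when the graph is $k$-connected.
The result holds over the integers, and hence over every field. We also show
that connectivity $\lfloor(3k-1)/2\rfloor$ is sufficient for every $n\geq 2k$,
and that the triangular prism is the only exception for $k=3$.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

We compare two invariants of a finite simple graph $G$ on $n$ vertices: its
vertex connectivity and the Hilbert function of its Dunkl matching algebra
$\D(G)$. This algebra was introduced by Grinberg, Kirillov and Shapiro
\cite{GKS}, in analogy with the algebra of Dunkl elements of Fomin and Kirillov
\cite{FK}. Its component of degree $k$ is dual to the span of the polynomials
$\prod_{\{s,t\}\in M}(x_s-x_t)$, where $M$ runs over the matchings of $G$ with
$k$ edges. For the complete graph and $n\geq 2k$, this span is the Specht module
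of shape $(n-k,k)$. A graph for which the span is equally large is called
$k$-saturated, and the saturation problem of \cite{GKS} is to decide which
graphs have this property.

It is shown in \cite{GKS} that $k$-saturated graphs are $k$-connected, and that
the converse holds for $k=2$. Two sufficient conditions are given there for
general $k$: that $G$ be $k$-linked, or that its complement be a matching. These
are much stronger than $k$-connectivity. For instance, a $k$-linked graph is
necessarily $(2k-1)$-connected.

Our main result (Theorem~\ref{th;main}) closes this gap for all but finitely
many graphs in each degree. There is a number $N(k)$ such that a graph with at
least $N(k)$ vertices is $k$-saturated if and only if it is $k$-connected. The
number $N(k)$ does not depend on the ground field. The difficulty is that
Menger's theorem joins two sets of $k$ vertices by disjoint paths without
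prescribing which vertex is joined to which. We use Ramsey's theorem to choose
one of the two sets so that this ambiguity has almost no effect on a given
character of the Specht lattice.

We then turn to graphs of arbitrary order. We prove that connectivity
$\lfloor(3k-1)/2\rfloor$ always implies $k$-saturation
(Theorem~\ref{th;threehalves}), which contains both of the sufficient conditions
above. In degree three we obtain a complete classification
(Theorem~\ref{th;three}): the triangular prism is the only $3$-connected graph
on at least six vertices which is not $3$-saturated.

Exceptions exist in every degree $k\geq3$ (Proposition~\ref{pr;prism}). For
$k\geq4$ we prove that their number is finite, but we do not determine them, and
our bound $N(k)$ is a very large Ramsey number.

\section{The Specht lattice}

Let $V$ be a finite set with $n$ elements, and let $x_v$ $(v\in V)$ be commuting
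variables. We use the notation
$$x_U=\prod_{u\in U}x_u\quad(U\subseteq V),\qquad [st]=x_s-x_t\quad(s,t\in V).$$
For $k\geq0$, let $\Lambda_k(V)$ be the free $\Z$-module with basis
$\{x_U\mid |U|=k\}$.

A {\it $k$-pairing} of $V$ is a set $M$ of $k$ disjoint two-element subsets of
$V$. We write $V(M)$ for their union and put $p_M=\prod_{\{s,t\}\in M}[st]$.
This polynomial is defined up to sign, and the choice of sign will not matter.
{\it The Specht lattice} $S_k(V)\subseteq\Lambda_k(V)$ is the $\Z$-span of the
$p_M$ for all $k$-pairings $M$. For $n\geq2k$ it is the integral form of the
Specht module of shape $(n-k,k)$.

We will often use the Pl\"ucker relation
\begin{equation}\label{eq;plucker}
[va][wb]-[vb][wa]=[vw][ab].
\end{equation}

Call a polynomial {\it invariant} if it is unchanged by the substitution
$x_v\mapsto x_v+y$ $(v\in V)$, where $y$ is a new variable. The following lemma
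is well known (\cite{GJ}, \cite[Section 17]{Ja}). We include the short proof.

\begin{lemma}\label{lem;invariant}
$S_k(V)$ is the set of invariant elements of $\Lambda_k(V)$.
\end{lemma}

\noindent{\it Proof.}
Each $p_M$ is invariant. Conversely, let $f\in\Lambda_k(V)$ be invariant. We may
assume $k\geq1$.

Suppose $n<2k$, and let $c$ be the coefficient of $x_U$ in $f$. At the point
with coordinates $y$ on $U$ and $0$ elsewhere, $f$ takes the value $cy^k$. After
translation by $-y$, fewer than $k$ coordinates are nonzero, so the value is
$0$. Hence $f=0$.

Suppose $n\geq2k$, and argue by induction on $n$. Fix $w\in V$ and write
$f=x_wf_1+f_0$, where $f_0,f_1$ do not involve $x_w$. Then $f_1$ is invariant,
so $f_1=\sum_Lc_Lp_L$ for some $(k-1)$-pairings $L$ of $V\setminus\{w\}$. Each
$L$ misses some $u_L\in V\setminus\{w\}$. The polynomial
$f-\sum_Lc_L[wu_L]p_L$ is invariant and does not involve $x_w$, and the
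induction hypothesis applies to it.
\qed

\medskip
Let $s_{vw}$ denote the transposition of $v$ and $w$, acting on polynomials by
permuting the variables.

\begin{lemma}\label{lem;transposition}
Let $M$ be a $k$-pairing and let $v\neq w$. Then $p_M-s_{vw}p_M$ is either zero
or an integer multiple of $p_{M'}$, where $M'$ is a $k$-pairing which contains
$\{v,w\}$ and all the pairs of $M$ disjoint from $\{v,w\}$.
\end{lemma}

\noindent{\it Proof.}
The difference is $0$ if $v,w\notin V(M)$, and it is $2p_M$ if $\{v,w\}\in M$.
If exactly one of $v,w$ lies in $V(M)$, use $[va]-[wa]=[vw]$. If $v$ and $w$ lie
in different pairs, use \eqref{eq;plucker}.
\qed

\section{Saturated graphs}

From now on, $G$ is a simple graph with vertex set $V$, and we assume $k\geq1$
and $n\geq2k$. Recall that a graph is $\kappa$-connected if it has more than
$\kappa$ vertices and remains connected after the removal of any set of fewer
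than $\kappa$ vertices.

A {\it $k$-matching} is a $k$-pairing whose pairs are edges of $G$. Let
$P_k(G)\subseteq S_k(V)$ be the $\Z$-span of the $p_M$ for all $k$-matchings
$M$. For a field $\F$, let $P_k(G)_\F$ and $S_k(V)_\F$ be the corresponding
$\F$-spans in $\F[x_v\mid v\in V]$. Following \cite{GKS}, we say that $G$ is
{\it $k$-saturated over $\F$} if $P_k(G)_\F=S_k(V)_\F$. We say that $G$ is
{\it $k$-saturated over $\Z$} if $P_k(G)=S_k(V)$. The latter implies saturation
over every field.

Orient the edges of $G$ arbitrarily, and consider the commutative $\F$-algebra
with generators $u_e$, one for each edge $e$, and relations $u_eu_f=0$ whenever
$e\cap f\neq\emptyset$. {\it The Dunkl matching algebra} $\D(G)$ is its graded
subalgebra generated by the elements
$$\theta_v=\sum_{e=(v,w)}u_e-\sum_{e=(w,v)}u_e\quad(v\in V).$$

\begin{proposition}\label{pr;duality}
$($\cite{GKS}$)$
Over any field $\F$, we have $\dim\D(G)_k=\dim P_k(G)_\F$ and
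$\dim S_k(V)_\F=\binom nk-\binom n{k-1}$.
\end{proposition}

The next lemma is the reason why $k$-linked graphs are $k$-saturated
(cf. \cite{GKS}).

\begin{lemma}\label{lem;paths}
Suppose that $G$ contains $k$ vertex-disjoint paths, the $i$-th of which has
ends $s_i\neq t_i$. Then $\prod_{i=1}^k[s_it_i]\in P_k(G)$.
\end{lemma}

\noindent{\it Proof.}
Write $[s_it_i]$ as the sum of the differences along the edges of the $i$-th
path, and expand the product.
\qed

\begin{proposition}\label{pr;necessary}
$($\cite{GKS}$)$
If $G$ is $k$-saturated over some field, then $G$ is $k$-connected.
\end{proposition}

\noindent{\it Proof.}
Suppose that $G$ is not $k$-connected. Enlarging a separating set if necessary,
we find a set $X$ of $k-1$ vertices and vertices $a,b$ in different components
of $G-X$. Let $C$ be the component of $a$, and let $\varphi(f)$ be the sum of
the coefficients of $x_{X\cup\{c\}}$ in $f$ for $c\in C$.

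For a $k$-pairing $M$, we have $\varphi(p_M)=0$ unless $k-1$ of its pairs
contain one vertex of $X$ each. In that case
$\varphi(p_M)=\pm(1_C(s)-1_C(t))$, where $\{s,t\}$ is the remaining pair. This
is $0$ if $\{s,t\}$ is an edge, and $\pm1$ if $\{s,t\}=\{a,b\}$. A pairing of
the latter kind exists because $n\geq2k$.
\qed

\medskip
Let $\Pi_k$ be the graph which consists of two complete graphs on
$\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$ together with the edges $a_ib_i$.
Thus $\Pi_3$ is the triangular prism.

\begin{proposition}\label{pr;prism}
For $k\geq3$, the graph $\Pi_k$ is $k$-connected, but it is not $k$-saturated
over any field.
\end{proposition}

\noindent{\it Proof.}
After the removal of fewer than $k$ vertices, some edge $a_ib_i$ survives, so
the graph stays connected.

Let $c_{ij}(f)$ be the coefficient of $x_{b_j}\prod_{l\neq i}x_{a_l}$ in $f$,
and let $M$ be a $k$-matching. If $M$ has at least two edges of the form
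$b_pb_q$, then all $c_{ij}(p_M)$ vanish. Otherwise $p_M$ is, up to sign, either
$$\prod_l[a_lb_l]\qquad\hbox{or}\qquad
[a_pa_q][b_pb_q]\prod_{l\neq p,q}[a_lb_l].$$
In every case the matrix $(c_{ij}(p_M))$ is symmetric. On the other hand, the
polynomial $[a_1b_2][a_2b_3][a_3b_1]\prod_{l>3}[a_lb_l]$ has $c_{12}=-1$ and
$c_{21}=0$.
\qed

\begin{remark}
For $k=3$ this is just a count, since the prism has four perfect matchings and
the Specht module has dimension five. We claim no novelty for that observation.
\end{remark}

\section{Graphs with many vertices}

We use Ramsey's theorem \cite{Ra} in the following standard form. For positive
integers $k$ and $r$ there is a number $R(k,r)$ with this property: if the
subsets of size at most $k$ of a set with at least $R(k,r)$ elements are colored
with $r$ colors, then there is a $k$-element subset $Z$ such that the color of a
subset of $Z$ depends only on its size. Put
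$$q=4^{k+1},\qquad N(k)=2k+R\bigl(k,q^{4^k}\bigr).$$

\begin{proposition}\label{pr;ramsey}
Let $n\geq N(k)$, and let $P$ be a subgroup of $S_k(V)$. Suppose that, for any
two disjoint $k$-element subsets $U,Z$ of $V$, there is a bijection
$\beta:U\to Z$ such that $\prod_{u\in U}[u\,\beta(u)]\in P$. Then $P=S_k(V)$.
\end{proposition}

\noindent{\it Proof.}
For $\xi\in\R/\Z$, let $\|\xi\|$ denote the distance from $\xi$ to $0$.

Suppose that $P\neq S_k(V)$. The quotient is a nonzero finitely generated
abelian group, so it maps onto $\Z/\ell\Z$ for some prime $\ell$. There is a
$k$-pairing $M=\{\{s_1,t_1\},\dots,\{s_k,t_k\}\}$ such that $p_M$ has nonzero
image. Embed $\Z/\ell\Z$ into $\R/\Z$ so that this image goes to
$\lfloor\ell/2\rfloor/\ell$. Since $\R/\Z$ is divisible, the resulting map
extends to a homomorphism $\chi:\Lambda_k(V)\to\R/\Z$. We have
\begin{equation}\label{eq;chi}
\chi(P)=0,\qquad\|\chi(p_M)\|\geq\tfrac13.
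\end{equation}

Divide $\R/\Z$ into $q$ arcs of length $1/q$. For $Y\subseteq V\setminus V(M)$
with $|Y|\leq k$, define the color of $Y$ to be the list of the arcs containing
$\chi(x_Ax_Y)$, where $A$ runs over the subsets of $V(M)$ of size $k-|Y|$. There
are at most $q^{4^k}$ colors. Hence there is a set
$Z=\{z_1,\dots,z_k\}\subseteq V\setminus V(M)$ such that
\begin{equation}\label{eq;homog}
\|\chi(x_Ax_Y)-\chi(x_Ax_{Y'})\|\leq1/q
\end{equation}
whenever $Y,Y'\subseteq Z$, $A\subseteq V(M)$ and $|Y|=|Y'|=k-|A|$.

Let $U=(u_1,\dots,u_k)$ be one of the $2^k$ sequences with
$u_i\in\{s_i,t_i\}$. For a permutation $\sigma$ of $\{1,\dots,k\}$, put
$$p_{U,\sigma}=\prod_{i=1}^k[u_i\,z_{\sigma(i)}]
=\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}
\prod_{i\notin J}x_{u_i}\prod_{i\in J}x_{z_{\sigma(i)}}.$$
Applying \eqref{eq;homog} to each of the $2^k$ terms, we obtain
$$\|\chi(p_{U,\sigma})-\chi(p_{U,{\rm id}})\|\leq2^k/q$$
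for every $\sigma$. By assumption, $p_{U,\sigma}\in P$ for at least one
$\sigma$. Therefore $\|\chi(p_{U,{\rm id}})\|\leq2^k/q$.

Finally, we have
$$\pm p_M=\prod_{i=1}^k\bigl([s_iz_i]-[t_iz_i]\bigr)
=\sum_U\pm p_{U,{\rm id}}.$$
It follows that $\|\chi(p_M)\|\leq4^k/q=\frac14$, which contradicts
\eqref{eq;chi}.
\qed

\begin{theorem}\label{th;main}
Let $G$ be a graph with $n\geq N(k)$ vertices, and let $\F$ be any field. The
following conditions are equivalent.

\smallskip\noindent
${\rm(i)}$ $G$ is $k$-connected.

\smallskip\noindent
${\rm(ii)}$ $G$ is $k$-saturated over $\Z$.

\smallskip\noindent
${\rm(iii)}$ $G$ is $k$-saturated over $\F$.

\smallskip\noindent
${\rm(iv)}$ $\dim_\F\D(G)_k=\binom nk-\binom n{k-1}$.
\end{theorem}

\noindent{\it Proof.}
Assume (i). By Menger's theorem (\cite[Section 3.3]{Di}), any two disjoint
$k$-element sets of vertices are joined by $k$ vertex-disjoint paths. By
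Lemma~\ref{lem;paths}, the subgroup $P_k(G)$ satisfies the assumption of
Proposition~\ref{pr;ramsey}. This gives (ii), and (ii) implies (iii).
Proposition~\ref{pr;necessary} shows that (iii) implies (i), and
Proposition~\ref{pr;duality} shows that (iii) is equivalent to (iv).
\qed

\begin{corollary}\label{cor;finite}
For each $k$, there are only finitely many $k$-connected graphs on at least $2k$
vertices, up to isomorphism, which fail to be $k$-saturated over some field.
\end{corollary}

\begin{remark}
The same argument has a local form, valid in any graph. Let $W$ be a set of at
least $N(k)$ vertices such that any two disjoint $k$-element subsets of $W$ are
joined by $k$ vertex-disjoint paths of $G$. Then $S_k(W)\subseteq P_k(G)$.
Indeed, Proposition~\ref{pr;ramsey} applies to $S_k(W)\cap P_k(G)$.
\end{remark}

\section{Graphs of high connectivity}

We now drop the assumption that $n$ is large. Call a $k$-pairing $M$ {\it null}
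if $p_M\in P_k(G)$. Suppose that $G$ is not $k$-saturated over $\Z$, and let $j$
be the largest number of edges of $G$ contained in a $k$-pairing which is not
null. Then $0\leq j\leq k-1$.

\begin{lemma}\label{lem;components}
Let $E$ be any $j$-matching of $G$, put $H=G-V(E)$, and let $L$ be a
$(k-j)$-pairing of the vertices of $H$.

\smallskip\noindent
${\rm(i)}$ The class of $p_Ep_L$ modulo $P_k(G)$ is fixed by every permutation
of the vertices of $H$ which preserves each component of $H$.

\smallskip\noindent
${\rm(ii)}$ If some pair of $L$ lies in a single component of $H$, then
$E\cup L$ is null.
\end{lemma}

\noindent{\it Proof.}
(i) The permutations in question are generated by the $s_{vw}$ for the edges
$vw$ of $H$. By Lemma~\ref{lem;transposition}, such a transposition changes
$p_Ep_L$ by a multiple of some $p_{M'}$ with $M'\supseteq E\cup\{\{v,w\}\}$.
This pairing contains at least $j+1$ edges, so it is null.

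\noindent
(ii) By (i), we can move the pair onto an edge of its component. The resulting
pairing contains at least $j+1$ edges, so it is null.
\qed

\begin{theorem}\label{th;threehalves}
Let $n\geq2k$. If $G$ is $\lfloor(3k-1)/2\rfloor$-connected, then $G$ is
$k$-saturated over $\Z$.
\end{theorem}

\noindent{\it Proof.}
Put $\kappa=\lfloor(3k-1)/2\rfloor$, so that $2\kappa>3(k-1)$. Suppose that $G$
is not $k$-saturated over $\Z$, and define $j$ as above. Take a $k$-pairing
$$M=E\cup\{\{a,b\}\}\cup L$$
which is not null, where $E$ is a $j$-matching. By
Lemma~\ref{lem;components}-(ii), the vertices $a$ and $b$ lie in different
components $C$ and $C'$ of $G-V(E)$.

Let $\partial C$ and $\partial C'$ be the sets of vertices of $V(E)$ which have
a neighbor in $C$ and in $C'$ respectively. Each of these sets separates $C$
from $C'$. Hence
$$\sum_{e\in E}\bigl(|e\cap\partial C|+|e\cap\partial C'|\bigr)
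=|\partial C|+|\partial C'|\geq2\kappa>3j.$$
Therefore some edge $vw\in E$ has both ends in $\partial C\cap\partial C'$. By
Lemma~\ref{lem;components}-(i), we may permute the vertices of $C$ and of $C'$
so that both $a$ and $b$ are adjacent to $v$. This may change $L$, but $M$ is
still not null.

Put $E_0=E\setminus\{\{v,w\}\}$. By \eqref{eq;plucker}, we have
$$\pm p_M=p_{E_0}[va][wb]\,p_L-p_{E_0}[vb][wa]\,p_L.$$
The set $E_1=E_0\cup\{\{v,a\}\}$ is a $j$-matching. It avoids $C'$ and $w$, and
$w$ has a neighbor in $C'$. Thus $w$ and $b$ lie in the same component of
$G-V(E_1)$, and the first term belongs to $P_k(G)$ by
Lemma~\ref{lem;components}-(ii). Exchanging $(a,C)$ with $(b,C')$, we see that
the second term belongs to $P_k(G)$ as well. Hence $M$ is null, a contradiction.
\qed

\begin{remark}
For $k=2$, Theorem~\ref{th;threehalves} gives the integral form of the theorem
of \cite{GKS} that $2$-connected graphs are $2$-saturated. For $k=3$ the bound
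is sharp, by Proposition~\ref{pr;prism}. A $k$-linked graph is
$(2k-1)$-connected, and the complement of a matching is $(n-2)$-connected. Since
$\lfloor(3k-1)/2\rfloor\leq2k-2$ for $k\geq2$, both sufficient conditions of
\cite{GKS} are special cases of the theorem.
\end{remark}

\section{Degree three}

In this section, ``saturated'' means saturated over $\Z$. We write $G/vw$ for
the simple graph obtained by contracting an edge $vw$. We will use Tutte's lemma
(\cite{Tu}, \cite[Section 3.2]{Di}): every $3$-connected graph with at least
five vertices has an edge whose contraction is $3$-connected.

\begin{lemma}\label{lem;six}
Every $3$-connected graph on six vertices other than $\Pi_3$ is $3$-saturated.
\end{lemma}

\noindent{\it Proof.}
The complement of such a graph $G$ has maximum degree at most $2$. It has no
$4$-cycle, since otherwise the two remaining vertices would separate $G$. It is
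not a $6$-cycle, since $G\neq\Pi_3$. So the complement is contained in two
disjoint triangles, in a $5$-cycle, or in a path on six vertices. Adding edges
preserves saturation, so it suffices to treat the complements of these three
graphs.

Let $V=\{1,\dots,6\}$. By \eqref{eq;plucker}, if two of the three $3$-pairings
containing a given pair are null, then so is the third. By the classical
uncrossing argument of \cite{RTW}, the lattice $S_3(V)$ is spanned by the five
noncrossing pairings
$$12|34|56,\quad12|36|45,\quad14|23|56,\quad16|23|45,\quad16|25|34.$$
We check that these are null in each case.

\noindent
(a) Let $G=K_{3,3}$, with the odd and the even numbers as its two parts. Then
all five pairings are matchings.

\noindent
(b) Let $G$ be the wheel with hub $6$ and rim $1,2,3,4,5$. The first, second and
fourth pairings are matchings. So are $15|26|34$ and $15|23|46$. Using the pairs
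$34$ and $23$, we find that $16|25|34$ and $14|23|56$ are null.

\noindent
(c) Let $G$ be the complement of the path $1,2,\dots,6$. It has the matchings
$$13|25|46,\quad14|25|36,\quad14|26|35,\quad15|24|36,\quad16|24|35.$$
Using the pairs $25$, $14$, $36$ and $35$, we find that $16|25|34$, $14|23|56$,
$12|36|45$ and $12|35|46$ are null. Then the pairs $12$ and $16$ give
$12|34|56$ and $16|23|45$.
\qed

\begin{lemma}\label{lem;contraction}
Let $G$ be a $3$-connected graph with $n\geq7$, and let $vw$ be an edge such
that $G/vw$ is $3$-connected and $3$-saturated. Then $G$ is $3$-saturated.
\end{lemma}

\noindent{\it Proof.}
Put $V'=V\setminus\{v,w\}$ and $H=G-\{v,w\}$. The graph $H$ is obtained from
$G/vw$ by deleting one vertex. So it is $2$-connected, and it is $2$-saturated
by Theorem~\ref{th;threehalves}. Hence
\begin{equation}\label{eq;first}
[vw]\,S_2(V')\subseteq P_3(G).
\end{equation}
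Identify the vertex set of $G/vw$ with $V\setminus\{w\}$. A $3$-matching of
$G/vw$ either is a matching of $G$ or becomes one when $v$ is replaced by $w$.
This replacement changes its polynomial by an element of $[vw]S_2(V')$. Since
$G/vw$ is $3$-saturated, we obtain
\begin{equation}\label{eq;second}
S_3(V\setminus\{w\})\subseteq P_3(G).
\end{equation}

Let $A$ and $B$ be the sets of neighbors in $V'$ of $v$ and of $w$ respectively.
Then $|A|,|B|\geq2$ and $|A\cup B|\geq3$. Call an edge $e$ of $H$ {\it good} if
there are distinct vertices $a\in A\setminus e$ and $b\in B\setminus e$. We
claim that the good edges form a connected spanning subgraph of $H$.

Suppose that $|A\cup B|=3$. Then every edge which is not good lies inside
$A\cup B$. The graph $H-(A\cup B)$ is nonempty, and each of its components is a
component of $G-(A\cup B)$ different from $\{v,w\}$. As $G$ is $3$-connected,
each such component is adjacent to all three vertices of $A\cup B$. The claim
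follows in this case.

Suppose that $|A\cup B|\geq4$. Then an edge which is not good must be equal to
$A$ or to $B$. Since $H$ has no bridge, the claim can fail only if $A$ and $B$
are disjoint edges whose deletion splits $H$ into two components, with each of
the two edges joining one component to the other. Each component then contains
exactly two vertices of $A\cup B$. As $|V'|\geq5$, one component contains a
further vertex, and its two vertices in $A\cup B$ separate that vertex from $v$
in $G$. This contradicts $3$-connectivity, and the claim is proved.

Now let $f\in S_3(V)$. The coefficient of $x_vx_w$ in $f$ is an invariant linear
form in the variables indexed by $V'$. By the claim, it is an integral
combination of the $[st]$ for good edges $st$. Each such $[st]$ is the
coefficient of $x_vx_w$ in some $[va][wb][st]\in P_3(G)$. Subtracting an element
of $P_3(G)$, we may therefore assume that
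$$f=x_vf_1+x_wf_2+f_0,$$
where the $f_i$ involve neither $x_v$ nor $x_w$. Then $f_2$ is invariant. By
Lemma~\ref{lem;invariant}, we have $f_2\in S_2(V')$ and
$f+[vw]f_2\in S_3(V\setminus\{w\})$. So $f\in P_3(G)$ by \eqref{eq;first} and
\eqref{eq;second}.
\qed

\begin{theorem}\label{th;three}
A graph on at least six vertices is $3$-saturated, over $\Z$ or over any given
field, if and only if it is $3$-connected and is not the triangular prism.
\end{theorem}

\noindent{\it Proof.}
The conditions are necessary by Propositions~\ref{pr;necessary} and
\ref{pr;prism}. We prove that they are sufficient over $\Z$ by induction on $n$.
The case $n=6$ is Lemma~\ref{lem;six}. For $n\geq7$, by
Lemma~\ref{lem;contraction}, it is enough to find an edge whose contraction is
$3$-connected and different from $\Pi_3$.

By Tutte's lemma, there is an edge $vw$ such that $G/vw$ is $3$-connected. We
are done unless $n=7$ and $G/vw=\Pi_3$. In that case, label the prism so that
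the contracted vertex is $a_1$. Each of $v$ and $w$ has at least two neighbors
in $\{a_2,a_3,b_1\}$, and each of these three vertices is adjacent to $v$ or to
$w$. Up to exchanging $v$ with $w$ and the index $2$ with $3$, one of the
following holds.

\noindent
(a) $v$ is adjacent to $a_2,b_1$, and $w$ is adjacent to $a_3,b_1$. Contract
$va_2$ to a vertex $c$. The result contains the triangles $cwa_3$ and
$b_2b_1b_3$, the edges $cb_2$, $wb_1$, $a_3b_3$, and the further edge $cb_1$.

\noindent
(b) $v$ is adjacent to $a_2,a_3$, and $w$ is adjacent to $a_2,b_1$. Contract
$wb_1$ to a vertex $c$. The result contains the triangles $va_2a_3$ and
$cb_2b_3$, the edges $vc$, $a_2b_2$, $a_3b_3$, and the further edge $a_2c$.

In both cases the contracted graph properly contains a spanning prism. So it is
$3$-connected and different from $\Pi_3$.
\qed

\begin{remark}
For $k=3$, the conclusion of Theorem~\ref{th;main} thus holds for all $n\geq7$.
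For $k\geq4$, Proposition~\ref{pr;prism} shows that the bound $N(k)$ cannot be
replaced by anything smaller than $2k+1$, and that the connectivity in
Theorem~\ref{th;threehalves} cannot be replaced by anything smaller than $k+1$.
We do not know whether either of these two values is the true one.
\end{remark}

\end{document}
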